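\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newcommand{\one}{\mathbf 1}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bff}{\mathbf f}

\begin{document}

\title{\bfseries A short proof of the sharp Nordhaus--Gaddum inequality for the algebraic connectivity of connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $\alpha(G)$ for the algebraic connectivity of a graph $G$ and $\bar G$ for its complement.
Chen, Guo and Wang [arXiv:2611.40927] found the minimum of $\alpha(G)+\alpha(\bar G)$ over all graphs of order $n\geq4$ with $G$ and $\bar G$ connected.
They showed that it is attained exactly by the generalized dandelions and their complements.
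We give a short, self-contained proof of their theorem, based on one inequality between the Fiedler vectors of $G$ and $\bar G$.

The proof gives more: if $G$ and $\bar G$ are connected, then
\[
\alpha(G)+\alpha(\bar G)\geq\frac{10}{7}
\]
unless $G$ is an extremal graph or the bull on five vertices.
As an application, we obtain the bound $\alpha(G)+\alpha(\bar G)\geq1$ for arbitrary graphs, with its equality cases, in a few lines.
\end{abstract}

\section{Introduction}

Throughout, $G$ is a finite simple graph on $n\geq2$ vertices and $\bar G$ is its complement.
A vertex $i$ has neighborhood $N_G(i)$, closed neighborhood $N_G[i]$ and degree $d_G(i)$.
The Laplacian matrix $L(G)$ has eigenvalues $\mu_1(G)\geq\dots\geq\mu_n(G)=0$, and $\alpha(G)=\mu_{n-1}(G)$ is Fiedler's algebraic connectivity~\cite{Fiedler1973}.

Inequalities that relate a parameter of $G$ to the same parameter of $\bar G$ go back to Nordhaus and Gaddum~\cite{NG1956}.
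We study the sum $S(G)=\alpha(G)+\alpha(\bar G)$.
The Laplacian spread conjecture of Zhai et al.~\cite{ZSH2011} and You and Liu~\cite{YL2012} states that $S(G)\geq1$.
It was settled by Einollahzadeh and Karkhaneei~\cite{EK2021}, and further proofs are due to Afshari~\cite{Afshari2023} and to Li and Ji~\cite{LJ2026}.
Bueno and P\'erez~\cite{BP2026} recently solved the companion problem of minimizing $\max\{\alpha(G),\alpha(\bar G)\}$ at each order.

Let $n\geq4$ and let $H$ be a graph on $n-3$ vertices.
The \emph{generalized dandelion} $\mathcal D(H)$ consists of $H$, a disjoint path $z_1z_2z_3$, and all edges between $z_3$ and $H$.
Barrett et al.~\cite[Conjecture~2]{BEHK2022} conjectured that it minimizes $S(G)$ when $G$ and $\bar G$ both have diameter three.
Chen, Guo and Wang confirmed this in the following stronger form.

\begin{theorem}[{\cite[Theorem~1.1]{CGW2026}}]\label{thm:main}
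For $n\geq4$, let $a_n$ be the least and $c_n$ the greatest root of
$p_n(\lambda)=\lambda^3-(n+2)\lambda^2+(3n-2)\lambda-n$.
Every connected graph $G$ of order $n$ with connected complement satisfies
\[
S(G)\geq n+a_n-c_n,
\]
and the right-hand side exceeds $1.38$ when $n\geq6$.
The graphs attaining the bound are exactly the graphs $\mathcal D(H)$ with $H$ of order $n-3$ and their complements.
\end{theorem}

The proof in~\cite{CGW2026} starts from an estimate of~\cite{EK2021} for the ranges of the Fiedler vectors.
It then divides into cases according to the diameters and to the matching number of an auxiliary bipartite graph, and it estimates the eigenvalues of several families of comparison graphs.
It uses twenty-five lemmas in all.

Our proof uses six short lemmas, all proved here by elementary linear algebra.
We never compare a general graph with the cubic $p_n$.
Instead we determine all graphs below a fixed threshold.
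The \emph{bull} is the graph formed by a path on four vertices and a fifth vertex adjacent to its two inner vertices.

\begin{theorem}\label{thm:gap}
Let $G$ and $\bar G$ be connected graphs of order $n\geq4$.
Then $S(G)<\frac{10}{7}$ if and only if $G$ is a generalized dandelion, the complement of one, or the bull.
\end{theorem}

The main new ingredient is Lemma~\ref{lem:key}.
After scaling, the positive and negative parts of a Fiedler vector of $G$ are probability distributions.
By orthogonality, a Fiedler vector of $\bar G$ has the same mean under both.
Comparing this mean with the largest and smallest entries of the second vector gives the lemma.

The use of the extreme entries of both Fiedler vectors comes from~\cite{EK2021}, and the constant $\frac{10}{7}$ already serves as a working threshold in~\cite{CGW2026}.
Other borrowed steps are credited where they occur.

\section{Preliminaries}\label{sec:prelim}

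By a \emph{Fiedler vector} of $G$ we mean an eigenvector of $L(G)$ for $\alpha(G)$ that is orthogonal to the all-ones vector $\one$ and whose positive entries sum to $1$.
Its negative entries then sum to $-1$.

The following notation is fixed for the whole paper. Put
\[
\alpha=\alpha(G),\qquad \beta=\alpha(\bar G),\qquad u=1-\alpha,\qquad v=1-\beta .
\]
Let $\bx$ and $\by$ be Fiedler vectors of $G$ and $\bar G$.
Choose vertices $p,q,r,s$ and define positive numbers $P,Q,R,T$ by
\[
x_p=\max_i x_i=P,\quad x_q=\min_i x_i=-Q,\quad y_r=\max_i y_i=R,\quad y_s=\min_i y_i=-T.
\]
Since $L(G)+L(\bar G)=nI-\one\one^{\mathsf T}$, we have
\begin{equation}\label{eq:complement}
\mu_1(G)=n-\beta,\qquad L(G)\by=(n-\beta)\by .
\end{equation}
In particular, $\bx\perp\by$ whenever $S(G)<n$.

Let $X^+=\{i:x_i\geq0\}$ and $X^-=\{i:x_i<0\}$.
For a vertex $i$, let $O(i)$ be the one of these two sets that does not contain $i$, and put
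\[
w(i)=\sum_{j\in O(i)\cap N_G(i)}|x_j|,\qquad m(i)=\max_{j\in O(i)}|x_j| .
\]

Our scaling and parts (i) and (ii) of the next lemma occur, in slightly different form, in the proof of~\cite[Lemma~19]{CGW2026}.
Part (iii) is from the proof of~\cite[Lemma~5]{EK2021}.

\begin{lemma}\label{lem:basic}
For every graph $G$, the following hold.
\begin{enumerate}
\item[\textup{(i)}] $\sum_{i}w(i)=\alpha$.
\item[\textup{(ii)}] $(d_G(i)+u)|x_i|\leq1$ for every vertex $i$.
\item[\textup{(iii)}] $x_j\geq uP$ for $j\in N_G[p]$, and $x_j\leq-uQ$ for $j\in N_G[q]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The eigenvalue equation at $i$ reads $\alpha x_i=\sum_{j\in N_G(i)}(x_i-x_j)$.

(i) Sum it over $i\in X^+$. The left side gives $\alpha$.
On the right, edges inside $X^+$ cancel, and each edge $ij$ between $X^+$ and $X^-$ contributes $|x_i|+|x_j|$.

(ii) The equation can be written as $(d_G(i)+u)x_i=\sum_{j\in N_G[i]}x_j$, and this sum lies in $[-1,1]$.

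(iii) At $i=p$ all terms on the right are nonnegative, so each is at most $\alpha P$.
The case of $q$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:key}
If $S(G)<n$, then
\begin{equation}\label{eq:key}
\Bigl(u+\sum_{i\neq r,s}w(i)\Bigr)(R+T)\leq\beta\bigl(m(r)R+m(s)T\bigr).
\end{equation}
In particular,
\begin{equation}\label{eq:simple}
u\leq\beta\max_i|x_i| .
\end{equation}
\end{lemma}

\begin{proof}
The weights $|x_j|$ sum to $1$ on each of $X^+$ and $X^-$.
Since $\bx\perp\by$, the sum of $|x_j|y_j$ is the same over $X^+$ as over $X^-$.
Therefore
\[
R+T=\sum_{j\in O(r)}|x_j|(y_r-y_j)+\sum_{j\in O(s)}|x_j|(y_j-y_s).
\]
All differences here lie in $[0,R+T]$.
In the first sum, the terms with $j\in N_G(r)$ contribute at most $w(r)(R+T)$.
The remaining terms contribute at most
\[
m(r)\sum_{j\in N_{\bar G}(r)}(y_r-y_j)=m(r)\beta R .
\]
In the same way, the second sum is at most $w(s)(R+T)+m(s)\beta T$. Hence
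\[
\bigl(1-w(r)-w(s)\bigr)(R+T)\leq\beta\bigl(m(r)R+m(s)T\bigr),
\]
which is Eq.~\eqref{eq:key} by Lemma~\ref{lem:basic}(i).
\end{proof}

Next we evaluate $S$ on the exceptional graphs.
Part (i) below is~\cite[Lemma~4.2]{BEHK2022}, and the test point $n-1+\varepsilon$ in (ii) is taken from~\cite[Lemma~14]{CGW2026}.

\begin{lemma}\label{lem:values}
Let $n\geq4$ and put $\sigma_n=n+a_n-c_n$.
\begin{enumerate}
\item[\textup{(i)}] If $G=\mathcal D(H)$ has order $n$, then $\alpha=a_n>0$ and $\beta=n-c_n>0$, so $S(G)=\sigma_n$.
\item[\textup{(ii)}] We have $\sigma_n<\frac{10}{7}$ and $\sigma_5<1.39$. If $n\geq6$, then $\sigma_n>1.38$.
\item[\textup{(iii)}] If $G$ is the bull, then $\alpha=\beta=\frac{5-\sqrt{13}}2$, so $1.39<S(G)<\frac{10}{7}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $p_n(\lambda)=(n-1-\lambda)h(\lambda)-1$, where $h(\lambda)=3\lambda-\lambda^2-1$.
The values of $p_n$ at $0,1,n-1,n$ alternate in sign, so $0<a_n<1$ and $n-1<c_n<n$.

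(i) On the vectors that are constant on $V(H)$, with coordinates ordered as $V(H),z_3,z_2,z_1$, the matrix $L(G)$ acts as
\[
\begin{pmatrix}1&-1&0&0\\3-n&n-2&-1&0\\0&-1&2&-1\\0&0&-1&1\end{pmatrix},
\]
whose characteristic polynomial is $\lambda p_n(\lambda)$.
On the orthogonal complement it acts as $I+L(H)$, with eigenvalues in $[1,n-2]$.
Thus $\alpha=a_n$ and $\mu_1(G)=c_n$.

(ii) We have $\sigma_4=4-2\sqrt2<\frac{10}{7}$.
For $n\geq5$, put $\varepsilon=\frac1{(n-2)(n-3)}$. Then
\[
p_n(n-1+\varepsilon)=\varepsilon\bigl(\varepsilon(2n-5+\varepsilon)-1\bigr)<0,
\]
so $c_n>n-1+\varepsilon$.
Since $p_5(0.55)>0$, we get $a_5<0.55$ and $\sigma_5<1.55-\frac16<1.39$.
If $n\geq6$, then $h(\frac37+\varepsilon)=\frac5{49}+\frac{15}7\varepsilon-\varepsilon^2>\frac1{10}+2\varepsilon$, and so
\[
p_n\Bigl(\frac37+\varepsilon\Bigr)>(n-2)\Bigl(\frac1{10}+2\varepsilon\Bigr)-1=\frac{(n-7)(n-8)}{10(n-3)}\geq0 .
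\]
Hence $a_n<\frac37+\varepsilon$ and $\sigma_n<\frac{10}{7}$.

For the lower bound, let $n\geq6$ and $\varphi=\frac{3-\sqrt5}2$.
The concave function $h$ has $h(\varphi)=0$ and $h'(\varphi)=\sqrt5<\frac94$.
Thus $\sqrt5\,(a_n-\varphi)\geq h(a_n)=\frac1{n-1-a_n}>0$.
In particular $a_n>\frac13$, and then
\[
a_n-\varphi>\frac4{9n-12}>\frac1{n^2-5n+5}=\frac{-1}{h(n-1)}>\frac{-1}{h(c_n)}=c_n-(n-1).
\]
Therefore $\sigma_n>1+\varphi>1.38$.

(iii) The Laplacian characteristic polynomial of the bull is $\lambda(\lambda^2-5\lambda+3)(\lambda^2-5\lambda+5)$.
\end{proof}

\section{Auxiliary lemmas and proof of Theorem~\ref{thm:main}}

We say that a graph has a \emph{tail} if some vertex of degree one is adjacent to a vertex of degree two.
The first lemma deals with graphs that have a tail.
The other two sharpen Lemmas~\ref{lem:basic} and~\ref{lem:key} for graphs that do not.

\begin{lemma}\label{lem:tail}
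Let $G$ be a connected graph of order $n\geq4$ with a tail.
If $S(G)<\frac{10}{7}$, then $G$ is a generalized dandelion.
\end{lemma}

\begin{proof}
Let $N_G(z_1)=\{z_2\}$ and $N_G(z_2)=\{z_1,z_3\}$, and put $H=G-\{z_1,z_2,z_3\}$.
Suppose that some $k\in V(H)$ is not adjacent to $z_3$.
Since $G$ is connected, $H$ has at least two vertices.

The plane spanned by $\one$ and $\by$ contains a vector $\bff\neq\mathbf0$ with $f_{z_1}=-f_{z_2}$, and this vector satisfies $\bff^{\mathsf T}L(\bar G)\bff\leq\beta\,\bff^{\mathsf T}\bff$.
Put $\xi=f_{z_1}$ and $\eta=f_{z_3}$.
In $\bar G$, every vertex of $H$ is adjacent to $z_1$ and $z_2$, and $z_3$ is adjacent to $z_1$ and $k$. Hence
\[
\bff^{\mathsf T}L(\bar G)\bff\geq\sum_{j\in V(H)}(2f_j^2+2\xi^2)+(\eta-\xi)^2+(\eta-f_k)^2 .
\]
Using $\gamma z^2+(\eta-z)^2\geq\frac{\gamma}{\gamma+1}\eta^2$ for $\gamma>0$, we obtain
\begin{align*}
\bff^{\mathsf T}L(\bar G)\bff-\tfrac{11}{10}\bff^{\mathsf T}\bff
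&\geq\tfrac95\xi^2+(\eta-\xi)^2+\tfrac9{10}f_k^2+(\eta-f_k)^2-\tfrac{11}{10}\eta^2\\
&\geq\bigl(\tfrac9{14}+\tfrac9{19}-\tfrac{11}{10}\bigr)\eta^2\geq0 .
\end{align*}
So $\beta\geq\frac{11}{10}$, which gives $\alpha<\frac{23}{70}$ and $u>\frac23$.
Since all degrees are positive, Eq.~\eqref{eq:simple} and Lemma~\ref{lem:basic}(ii) give $\beta\geq u(1+u)$.
Thus $S(G)\geq1+u^2>\frac{13}9>\frac{10}7$, a contradiction.
Hence $G=\mathcal D(H)$.
\end{proof}

\begin{lemma}\label{lem:entries}
Let $G$ be a connected graph of order $n\geq4$ with no tail.
If $u\geq\frac12$, then $|x_i|\leq\frac47$ for every vertex $i$.
\end{lemma}

\begin{proof}
If $d_G(i)\geq2$, this follows from Lemma~\ref{lem:basic}(ii).
If $N_G(i)=\{j\}$, then $x_j=ux_i$ and $d_G(j)\geq3$.
Lemma~\ref{lem:basic}(ii) at $j$ gives $1\geq(3+u)u|x_i|\geq\frac74|x_i|$.
\end{proof}

Part (i) of the next lemma also appears in~\cite[Lemmas~2.1 and~2.3]{BP2026}.
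The count at the end of (ii) is adapted from~\cite[Lemma~19]{CGW2026}.

\begin{lemma}\label{lem:path}
Suppose that $n\geq4$ and $u,v>0$.
\begin{enumerate}
\item[\textup{(i)}] We have $N_G(r)\cup N_G(s)=V(G)$, and one of $prsq$ and $psrq$ is an induced path of $G$.
\item[\textup{(ii)}] If $prsq$ is an induced path and $G$ has no tail, then
\[
u\bigl(1+\min\{P,Q\}\bigr)(R+T)\leq\beta(QR+PT).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:basic}(iii), $\bx$ is positive on $N_G[p]$ and negative on $N_G[q]$, so these sets are disjoint.
Likewise $\by$ is positive on $N_{\bar G}[r]$ and negative on $N_{\bar G}[s]$.
Taking complements of these two disjoint sets gives $N_G(r)\cup N_G(s)=V(G)$.
Hence $rs$ is an edge, and each of $p,q$ has a neighbor in $\{r,s\}$.
Since $N_G[p]\cap N_G[q]=\varnothing$, the four vertices are distinct and induce a path from $p$ to $q$.

(ii) Here $x_r\geq uP$ and $x_s\leq-uQ$, so $m(r)=Q$ and $m(s)=P$.
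Put $A=X^+\setminus\{r\}$ and $B=X^-\setminus\{s\}$, so that $p\in A$ and $q\in B$.
If $r$ has a neighbor $i\in B$, or $s$ has a neighbor $i\in A$, then $w(i)\geq u\min\{P,Q\}$, and Eq.~\eqref{eq:key} gives the result.

Otherwise $B\subseteq N_{\bar G}(r)$ and $A\subseteq N_{\bar G}(s)$.
Then $\by$ is positive on $B\cup\{r\}$ and negative on $A\cup\{s\}$.
Since $N_G(p)\subseteq X^+$ and $N_G(q)\subseteq X^-$, we also have $B\subseteq N_{\bar G}(p)$ and $A\subseteq N_{\bar G}(q)$.
Apply Lemma~\ref{lem:basic}(i) to $\bar G$ and $\by$, and keep only the terms of $p$ and $q$. This gives
\[
1>\beta\geq\sum_{j\in B}|y_j|+\sum_{j\in A}|y_j|=2-R-T .
\]
So one of $R,T$ exceeds $\frac12$, and by symmetry we may assume that $R>\frac12$.
Lemma~\ref{lem:basic}(ii) for $\bar G$ gives $d_{\bar G}(r)\leq1$, whence $B=\{q\}$.
Then $N_G(q)=\{s\}$ and $N_G(s)=\{q,r\}$, so $G$ has a tail, a contradiction.
\end{proof}

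\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The listed graphs have $S(G)<\frac{10}7$ by Lemma~\ref{lem:values}.
Conversely, suppose that $S(G)<\frac{10}7$. We use this in the three equivalent forms
\begin{equation}\label{eq:hyp}
u+v>\frac47,\qquad \beta<u+\frac37,\qquad \alpha<v+\frac37 .
\end{equation}
By Lemma~\ref{lem:tail}, we may assume that neither $G$ nor $\bar G$ has a tail.
We must show that $G$ is the bull.

If $v\leq0$, then $u>\frac47$.
Eq.~\eqref{eq:simple} and Lemma~\ref{lem:entries} then give $\beta\geq\frac74u>u+\frac37$, contrary to Eq.~\eqref{eq:hyp}.
So $v>0$, and by symmetry $u>0$.
By Lemma~\ref{lem:path}(i), after replacing $\by$ by $-\by$ if necessary, $prsq$ is an induced path.
As $G$ has no tail, $n\geq5$.

Let $n=5$ and let $z$ be the fifth vertex.
By Lemma~\ref{lem:path}(i) and symmetry, we may assume that $zr\in E(G)$.
Then $zq\notin E(G)$, for otherwise $r$ and $q$ form a tail of $\bar G$.
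Next $zs\in E(G)$, for otherwise $q$ and $s$ form a tail of $G$.
Finally $zp\notin E(G)$, for otherwise $s$ and $p$ form a tail of $\bar G$.
Thus $G$ is the bull.

It remains to exclude $n\geq6$.
Replacing $(G,\bx,\by)$ by $(\bar G,\by,-\bx)$ preserves all our assumptions, with the induced path $rqps$ of $\bar G$ in place of $prsq$.
It replaces $(P,Q,R,T)$ by $(R,T,Q,P)$, and so rotates the point $(Q-P,R-T)$ through a right angle.
After at most three such replacements, we have $P\leq Q$ and $T\leq R$.
Lemma~\ref{lem:path}(ii), applied to $(G,\bx,\by)$ and to $(\bar G,\by,-\bx)$, now gives
\begin{align}
u(1+P)(R+T)&\leq\beta(QR+PT),\label{eq:first}\\
v(1+T)(P+Q)&\leq\alpha(QT+PR).\label{eq:second}
\end{align}

We first use Eq.~\eqref{eq:second}.
Since $(Q-P)(R-T)\geq0$, we have $2(QT+PR)\leq(P+Q)(R+T)$, and hence $2v(1+T)\leq\alpha(R+T)$.
Lemma~\ref{lem:basic}(ii) for $\bar G$ gives
\[
(2+v)(R+T)\leq2T+2(1+v)R\leq2(1+T).
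\]
Thus $v(2+v)\leq\alpha<v+\frac37$, and so $v<\frac13$.

Next put $t=T/R\leq1$ and $d=d_G(q)$.
Both sides of Eq.~\eqref{eq:first} are affine in $P\in[0,Q]$, so it remains true when $P$ is replaced by one of the endpoints $0$ and $Q$.
This means that
\begin{equation}\label{eq:beta}
\beta\geq u\min\Bigl\{\frac{1+t}{Q},\ 1+\frac1Q\Bigr\},\qquad\text{where}\quad\frac1Q\geq d+u
\end{equation}
by Lemma~\ref{lem:basic}(ii).
To bound $t$, evaluate Eq.~\eqref{eq:complement} at $q$:
\[
(n-1-d+v)y_q=-\sum_{j\in N_G(q)}y_j\leq dT .
\]
Since $q\in N_{\bar G}(r)$, Lemma~\ref{lem:basic}(iii) for $\bar G$ gives $y_q\geq vR$.
As $n\geq6$, we obtain
\begin{equation}\label{eq:t}
dt\geq v(n-1-d+v)\geq v(5-d+v).
\end{equation}

\emph{Case 1.} $d\geq2$.
By Eq.~\eqref{eq:t} and $v<\frac13$,
\[
\frac{1+t}Q\geq u+d+v(5-d)\geq2+u+3v,\qquad 1+\frac1Q\geq3+u>2+u+3v .
\]
So Eqs.~\eqref{eq:hyp} and~\eqref{eq:beta} give $u(1+u+3v)<\frac37$, and in particular $u<\frac13$.
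Now both $u$ and $v$ are less than $\frac13$, so both exceed $\frac47-\frac13=\frac5{21}$.
Hence $u(1+u+3v)>\frac5{21}\cdot\frac{41}{21}>\frac37$, a contradiction.

\emph{Case 2.} $d=1$.
By Eq.~\eqref{eq:t}, $v(4+v)\leq t\leq1$.
Since $\frac5{21}\cdot\frac{89}{21}>1$, we get $v<\frac5{21}$ and $u>\frac13$.
Then $u(1+\frac1Q)\geq u(2+u)>u+\frac49>\beta$, so Eq.~\eqref{eq:beta} gives
\[
\beta\geq\frac{u(1+t)}Q\geq\frac{u(1+4v)}Q .
\]
If $u\geq\frac12$, then Lemma~\ref{lem:entries} yields $\beta\geq\frac74(u+2v)>1$, contrary to $v>0$.
If $\frac13<u<\frac12$, then $\frac1Q\geq1+u$ and $v>\frac47-u$ yield
\[
\beta-u>u(1+u)\Bigl(\frac{23}7-4u\Bigr)-u=\frac{16}7u-\frac57u^2-4u^3 .
\]
The last expression is concave on $[\frac13,\frac12]$, with endpoint values $\frac{101}{189}$ and $\frac{13}{28}$.
Both exceed $\frac37$, contrary to Eq.~\eqref{eq:hyp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
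By Lemma~\ref{lem:values}(i), the generalized dandelions and their complements are connected and have $S(G)=\sigma_n$.
The bull has $S(G)>1.39>\sigma_5$.
By Theorem~\ref{thm:gap}, every other graph under consideration has $S(G)\geq\frac{10}7>\sigma_n$.
The estimate $\sigma_n>1.38$ for $n\geq6$ is part of Lemma~\ref{lem:values}(ii).
\end{proof}

\section{Applications}

\subsection{A short proof of $S(G)\geq1$}

Lemmas~\ref{lem:basic} and~\ref{lem:key} do not require connectedness, and they suffice for the Laplacian spread conjecture.
Write $K_1\vee H$ for the graph obtained from $H$ by adding a vertex adjacent to all of $H$.

\begin{corollary}[{\cite[Theorem~1]{EK2021}}]
Every graph $G$ of order $n\geq2$ has $S(G)\geq1$.
The graphs with $S(G)=1$ are exactly the graphs $K_1\vee H$ with $H$ disconnected and their complements.
\end{corollary}

\begin{proof}
For $n=2$ we have $S(G)=2$, so let $n\geq3$.
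Suppose that $S(G)\leq1$.
One of $G,\bar G$ is connected, so we may assume that $\beta>0$.
By Eq.~\eqref{eq:simple}, $\beta\leq u\leq\beta\max_i|x_i|\leq\beta$.
Hence $S(G)=1$ and $|x_i|=1$ for some $i$.
Lemma~\ref{lem:basic}(ii) gives $d_G(i)=0$, so $\bar G=K_1\vee H$ for some $H$.
Finally, Eq.~\eqref{eq:complement} gives $S(K_1\vee H)=n-\mu_1(\bar H)=1+\alpha(H)$, which equals $1$ exactly when $H$ is disconnected.
\end{proof}

\subsection{The product $\mu_1(G)\mu_1(\bar G)$}

Theorem~\ref{thm:gap} reduces the product bound of~\cite{CGW2026} to a numerical fact about the roots of $p_n$, namely that $c_n(n-a_n)>(n-\frac57)^2$ for $n\geq5$~\cite[Lemma~27]{CGW2026}.
We quote this fact only for the following corollary.

\begin{corollary}[{\cite[Theorem~1.2]{CGW2026}}]
If $G$ and $\bar G$ are connected and $n\geq4$, then $\mu_1(G)\mu_1(\bar G)\leq c_n(n-a_n)$, with the same equality cases as in Theorem~\ref{thm:main}.
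\end{corollary}

\begin{proof}
The product equals $(n-\alpha)(n-\beta)$, so the generalized dandelions and their complements give equality.
For $n=4$ there are no other graphs.
For the bull, the product is $\bigl(\frac{5+\sqrt{13}}2\bigr)^2<\frac{25}6\cdot4.45<c_5(5-a_5)$, by the estimates in the proof of Lemma~\ref{lem:values}(ii).
In all other cases $S(G)\geq\frac{10}7$, and the product is at most $(n-\frac12S(G))^2\leq(n-\frac57)^2$.
\end{proof}

\section{A problem on the size of the gap}

For $n\geq6$, take $\mathcal D(H)$ with $H$ edgeless, and add an edge from $z_2$ to one vertex $k$ of $H$.
The resulting graph $G_n$ and its complement are connected and have no tail.
The principal submatrix of $L(G_n)$ on $\{z_1,z_2,k\}$ has least eigenvalue $\lambda_0=0.4679\ldots$, a root of $\lambda^3-6\lambda^2+9\lambda-3$.
Extending its eigenvector by zeros and subtracting the mean gives $\alpha(G_n)\leq\frac{n}{n-3}\lambda_0$.
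Since $\overline{G_n}$ has a vertex of degree one, $\alpha(\overline{G_n})\leq1$~\cite{Fiedler1973}.
Hence the constant $\frac{10}7$ in Theorem~\ref{thm:gap} cannot be raised beyond $1+\lambda_0$.

\begin{problem}
Does Theorem~\ref{thm:gap} hold with $1+\lambda_0$ in place of $\frac{10}7$?
\end{problem}

\end{document}
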